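\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\dist}{\operatorname{dist}}

\title{Topology of singular sets for convex Hamilton-Jacobi equations
under the Osgood condition. Applications to sub-Riemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a semiconcave solution of $F(z,u,du)=0$ on an arbitrary manifold,
with $F$ convex in the momentum and $dF$ Osgood continuous. If no calibrated
curve starts at a singular point, we prove that the singular set of $u$ is
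locally contractible and homotopy equivalent to the complement of the Aubry set.
Both conclusions fail for every modulus which is not Osgood. In particular, the
homotopy equivalence theorem of Cannarsa, Cheng and Fathi holds without uniform
continuity, and extends to $C^{1,1}$ contact Hamiltonians and to ideal
sub-Riemannian manifolds. For strictly convex $F$, a cohomological version holds
for all locally Lipschitz solutions.
\end{abstract}

\section{Introduction}

Consider a connected manifold $M$ carrying a smooth bracket generating
distribution $\mathcal D$ and a smooth metric on $\mathcal D$. Call $d$ the
sub-Riemannian distance. The structure is \emph{ideal} if $d$ is complete and no
non-constant minimizing geodesic is abnormal. Complete Riemannian manifolds are
ideal, and so are complete contact ones, such as the Heisenberg groups. We begin
with what our results say in this setting.

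For a non-empty closed set $C\subset M$, put $d_C=\inf_{c\in C}d(c,\cdot)$. Let
$\Sigma^*(d_C)$ be the set of points of $M\setminus C$ joined to $C$ by at least
two shortest paths. Let $\mathcal A^*(C)$ be the set of points of $M\setminus C$
lying on a unit speed horizontal curve $\gamma:[0,+\infty[\to M$ with
$d_C(\gamma(s))=s$ for all $s$. In $M\times M$, let $\mathcal{NU}$ be the set of
pairs joined by at least two minimizing geodesics. Let $\mathcal{AU}$ consist of
the diagonal and of the pairs lying on a minimizing geodesic defined on $\R$.

\begin{thm}\label{SR}
On an ideal sub-Riemannian manifold, the sets $\Sigma^*(d_C)$ and $\mathcal{NU}$
are locally contractible, and the inclusions
$$\Sigma^*(d_C)\subset M\setminus(C\cup\mathcal A^*(C)),\qquad
\mathcal{NU}\subset (M\times M)\setminus\mathcal{AU}$$
are homotopy equivalences.
\end{thm}

Thus every bounded open set $V\neq M$ has the homotopy type of its medial axis
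$\Sigma^*(d_{M\setminus V})$. This was proved by Lieutier \cite{Lieu} in
Euclidean space, and by Albano, Cannarsa, Nguyen and Sinestrari \cite{ACNS} on
Riemannian manifolds. The Riemannian case of Theorem \ref{SR} is due to
Cannarsa, Cheng and Fathi \cite{CCF}.

We turn to Hamilton-Jacobi equations. As in \cite{CCF}, a Tonelli Hamiltonian on
a complete Riemannian manifold $M$ is a $C^2$ function $H:T^*M\to\R$ with
$\partial^2_pH>0$, which is superlinear in $p$ and bounded above for bounded $p$,
both uniformly in $x$.

\begin{thm}\label{Ton}
Let $H$ be Tonelli, let $0<T\leq+\infty$, and let $U$ be any continuous viscosity
solution of $\partial_tU+H(x,\partial_xU)=0$ on $]0,T[\times M$. Let $\I_T(U)$ be
the union of the graphs of the curves which are $U$-calibrated on $]0,T[$. Then
the inclusion of the set of non-differentiability points of $U$ in
$(]0,T[\times M)\setminus\I_T(U)$ is a homotopy equivalence.
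\end{thm}

In \cite{CCF} this is obtained when $U$ is uniformly continuous or, more
generally, when the functions $U(t,\cdot)$ are Lipschitz in the large.

Both theorems come from a single one. Let $N$ be a smooth manifold without
boundary, for instance any open subset of $M$ or of $\R\times M$. We write
$\xi=(z,w,p)$, with $p\in T^*_zN$ and $w\in\R$, for a point of
$J^1N=T^*N\times\R$. Given a $C^1$ function $F:J^1N\to\R$, convex in $p$, we study
\begin{equation}\label{HJ}
F(z,u(z),d_zu)=0.
\end{equation}
The \emph{evolutionary case} is $z=(t,x)$ and $F=p_t+H(t,x,w,p_x)$. The
Lagrangian $L(z,w,v)=\sup_p\,(p\cdot v-F(z,w,p))$ may take the value $+\infty$.

\begin{defn}\label{Def}
Let $u$ be a viscosity solution of \eqref{HJ}. A locally absolutely continuous
curve $\gamma$ in $N$, defined on a non-trivial interval, is \emph{calibrated} if
$$u(\gamma(b))-u(\gamma(a))=\int_a^bL(\gamma,u(\gamma),\dot\gamma)\,ds
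\quad\text{for all $a<b$ in its domain.}$$
A calibrated curve $\gamma:[0,b[\to N$ is \emph{complete} if $b=+\infty$ or if its
image is not relatively compact in $N$.

The \emph{singular set} $\Sigma(u)$ consists of the points where $u$ is not
differentiable. The \emph{cut set} $\Cut(u)$ consists of the points where no
calibrated curve starts. The \emph{Aubry set} $\I(u)$ consists of the points where
a complete calibrated curve starts.
\end{defn}

A \emph{modulus} is a continuous, concave, non-decreasing function
$\omega:[0,+\infty[\to[0,+\infty[$ which vanishes exactly at $0$. It is
\emph{Osgood} if
$$\int_0^1\frac{dr}{\omega(r)}=+\infty.$$
Examples are $r$ and, near $0$, $r\log(1/r)$. We say that $F$ is $C^{1,\omega}$ if,
in charts and on compact sets, $|dF(\xi)-dF(\xi')|\leq C\omega(|\xi-\xi'|)$. We call
$u$ \emph{semiconcave} if, locally in charts, $u-K|z|^2/2$ is concave for some
$K\geq0$.

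\begin{thm}\label{Main}
Let $F$ be convex in $p$ and $C^{1,\omega}$, with $\omega$ Osgood. Let $u$ be a
semiconcave viscosity solution of \eqref{HJ} such that $\Sigma(u)\subset\Cut(u)$.
Then $\Sigma(u)$ and $\Cut(u)$ are locally contractible, and the inclusions
\begin{equation}\label{Incl}
\Sigma(u)\subset\Cut(u)\subset N\setminus\I(u)
\end{equation}
are homotopy equivalences.
\end{thm}

There is no condition at infinity, and $F$ need be neither coercive nor strictly
convex. The condition $\Sigma(u)\subset\Cut(u)$ is needed to write \eqref{Incl}. It
cannot be dropped from the first conclusion either: take $F=p_t$ on $\R^2$, and
for $u$ a concave function of $x$ with a dense set of corners. Under uniform
convexity, both assumptions on $u$ are automatic.

\begin{thm}\label{Unif}
Suppose that $F$ is locally $C^{1,1}$, and that $F$ (or $H$, in the evolutionary
case) is locally uniformly convex in the momentum. Then the conclusions of
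Theorem \ref{Main} hold for every locally Lipschitz viscosity solution of
\eqref{HJ}.
\end{thm}

The Osgood condition is the exact threshold in Theorem \ref{Main}. Moreover,
$C^{1,1}$ cannot be replaced in Theorem \ref{Unif} by any $C^{1,\alpha}$ with
$\alpha<1$.

\begin{thm}\label{Sharp}
Let $\omega$ be any modulus which is not Osgood. There are a $C^{1,\omega}$
Hamiltonian $H(x,p)$ on $T^*\R$, with $H-p^2/2$ convex in $p$, and a semiconcave
viscosity solution $U$ of $\partial_tU+H(x,\partial_xU)=0$ on $N=\R\times]-1,1[$,
with the following properties. We have $\Sigma(U)\subset\Cut(U)$, but $\Sigma(U)$ is
not locally connected, and its inclusions in $\Cut(U)$ and in $N\setminus\I(U)$ are
not homotopy equivalences.
\end{thm}

One would like to dispense with semiconcavity for all strictly convex
Hamiltonians, such as $|p|^4$. We achieve this for cohomology. Recall that the
\emph{characteristic field} $X$ of $F$ on $J^1N$ is given in every chart by
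\begin{equation}\label{Char}
\dot z=F_p,\qquad \dot w=p\cdot F_p-F,\qquad \dot p=-F_z-F_w\,p.
\end{equation}
It is uniquely integrable if $F$ is $C^{1,\omega}$ with $\omega$ Osgood, and also if
$N\subset\R^n$ and $F$ depends only on $p$.

\begin{thm}\label{Coh}
Suppose that $F$ is $C^1$, that $F$ (or $H$, in the evolutionary case) is strictly
convex in the momentum, and that $X$ is uniquely integrable. For every locally
Lipschitz viscosity solution $u$, the inclusions \eqref{Incl} hold and induce
isomorphisms in \v Cech cohomology mod $2$. Moreover, $\Sigma(u)$ and $\Cut(u)$ are
cohomologically locally connected mod $2$, hence locally connected.
\end{thm}

We do not know whether Theorem \ref{Coh} remains true with homotopy in place of
cohomology.

Let us place these results among earlier ones. The compact stationary Tonelli
case is in \cite{CCF0}. The theorems of \cite{CCF0,CCF} were carried over to
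discounted equations in \cite{CHZ} and to Lorentzian distances in \cite{Me}.
Propagation from cut points is proved in \cite{CCS} for $C^2$ time dependent
contact Tonelli Hamiltonians on closed manifolds. Hamiltonians of low regularity
are listed among the open directions in the survey \cite{CH}.

The method of \cite{CC,CCF} maximizes in the positive Lax-Oleinik operator. It
depends on the regularity and uniform convexity of the action for short times,
which are not available here. We work instead on the graph of the
superdifferential of $u$. This graph is a Lipschitz manifold by Minty's
parametrization \cite{Mi}. Arnaud \cite{Ar} described it by means of Tonelli
flows, and her description is applied to singular sets in \cite{SCH,CCS}. Our
main observation is that $X$, read in a Minty chart, generates a flow on the
\emph{whole} graph, although $X$ is not tangent to it. In negative time this flow
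preserves the reachable gradients. In positive time it therefore preserves their
complement, which lies over $\Sigma(u)$. The passage from a homotopy to the
topological conclusions, in \S\ref{SecTop}, follows \cite{CCF}.

\section{Background}\label{SecBack}

In this section $F$ is $C^1$ and convex in $p$. With Theorem \ref{Coh} in mind, we
only ask that the viscosity solution $u$ be locally semiconcave \emph{with a
general modulus}, in the sense of \cite[Chapter 2]{CS}. We abbreviate
$\Sigma(u),\Cut(u),\I(u)$ to $\Sigma,\Cut,\I$.

\subsection{The graph of the superdifferential}

Let $\pi:J^1N\to N$ be the projection. Put $j(z)=(z,u(z),d_zu)$ for
$z\notin\Sigma$, and
$$G=\{(z,u(z),p)\mid p\in D^+u(z)\},\qquad
\Lambda=\overline{j(N\setminus\Sigma)}.$$
We denote by $G_z$ and $\Lambda_z$ the fibers over $z$. The following facts are in
\cite[Chapters 2 and 3]{CS}. The function $u$ is locally Lipschitz. The set $G$ is
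closed and $\pi:G\to N$ is proper. The fiber $G_z$ is the convex hull of
$\Lambda_z\neq\emptyset$, and is a single point exactly when $z\notin\Sigma$. In a
chart, locally uniformly,
\begin{equation}\label{Super}
u(z')\leq u(z)+p\cdot(z'-z)+o(|z'-z|)\quad\text{for }p\in D^+u(z).
\end{equation}
In particular $j$ is continuous on $N\setminus\Sigma$, and
\begin{equation}\label{OverSigma}
\pi(G\setminus\Lambda)\subset\Sigma.
\end{equation}
We have $F=0$ on $\Lambda$, hence $F\leq0$ on $G$ by convexity. Conversely, a
semiconcave function which satisfies \eqref{HJ} wherever it is differentiable is a
viscosity solution, since it has no subdifferential at the other points.

If $\gamma$ and $u\circ\gamma$ are differentiable at $s$, then \eqref{Super}, used
on both sides of $s$, gives
\begin{equation}\label{Chain}
(u\circ\gamma)'(s)=p\cdot\dot\gamma(s)\quad\text{for all }p\in D^+u(\gamma(s)).
\end{equation}

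\subsection{Calibrated curves and characteristics}

\begin{lem}\label{Crit}
A locally absolutely continuous curve $\gamma$ is calibrated if and only if, for
almost every $s$, some (equivalently, every) $\xi\in G_{\gamma(s)}$ satisfies
$F(\xi)=0$ and $\dot\gamma(s)=F_p(\xi)$. Hence calibrated curves are locally
Lipschitz, and integral curves of $X$ contained in $\Lambda$ project to calibrated
curves.
\end{lem}

\begin{proof}
For almost every $s$ and every $\xi=(z,w,p)\in G_{\gamma(s)}$, we have
$$(u\circ\gamma)'=p\cdot\dot\gamma\leq p\cdot\dot\gamma-F(\xi)\leq L(z,w,\dot\gamma).$$
Equality holds throughout exactly when $F(\xi)=0$ and $\dot\gamma=F_p(\xi)$.
\end{proof}

\begin{lem}\label{Strict}
If $F$ (or $H$, in the evolutionary case) is strictly convex in the momentum, then
$\Sigma\subset\Cut$.
\end{lem}

\begin{proof}
Let $\gamma$ be calibrated on $[0,b]$, with $\gamma(0)=z$, and let $q\in D^+u(z)$. In
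a chart,
$$q\cdot(\gamma(s)-z)-\int_0^sF(\gamma,u(\gamma),q)\leq u(\gamma(s))-u(z)
\leq q\cdot(\gamma(s)-z)+o(s).$$
Thus $F(z,u(z),q)\geq0$, and $F$ vanishes on the convex set $G_z$. The zero set of
$F(z,u(z),\cdot)$ contains no segment, so $G_z$ is a point.
\end{proof}

\begin{lem}\label{EL}
If a calibrated curve $\gamma$ avoids $\Sigma$, then $j\circ\gamma$ is an integral
curve of $X$.
\end{lem}

\begin{proof}
We work in a chart, on a compact interval $[a,b]$. Write
$j\circ\gamma=(\gamma,w,p)$, a continuous curve. The first two equations in
\eqref{Char} follow from Lemma \ref{Crit} and \eqref{Chain}.

Fix a vector $v$. Since $G$ is closed and $\pi|G$ is proper,
$D^+u(\gamma(s)+\epsilon v)$ tends to $p(s)$ as $\epsilon\downarrow0$, uniformly in
$s$. In particular $u(\gamma+\epsilon v)=w+\epsilon p\cdot v+o(\epsilon)$
uniformly. Put $Q=(F_z+F_wp)(\gamma,w,p)$. For $q\in D^+u(\gamma(s)+\epsilon v)$ we
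get, uniformly in $s$,
\begin{align*}
0\geq F(\gamma+\epsilon v,u(\gamma+\epsilon v),q)
&=F(\gamma,w,q)+\epsilon Q\cdot v+o(\epsilon)\\
&\geq(q-p)\cdot\dot\gamma+\epsilon Q\cdot v+o(\epsilon),
\end{align*}
where the last step uses convexity. By \eqref{Chain}, the term
$(q-p)\cdot\dot\gamma$ is almost everywhere the derivative of
$u(\gamma+\epsilon v)-u(\gamma)$. We integrate, divide by $\epsilon$, and let
$\epsilon\to0$. This gives $\bigl(p(b)-p(a)+\int_a^bQ\bigr)\cdot v\leq0$. Since
$v,a,b$ are arbitrary, $\dot p=-Q$.
\end{proof}

\begin{prop}\label{Back}
Suppose $\Sigma\subset\Cut$. For every $\xi_0\in\Lambda$, there are $\delta>0$ and an
integral curve $\eta:[-\delta,0]\to\Lambda$ of $X$ with $\eta(0)=\xi_0$.
\end{prop}

\begin{proof}
Choose a small closed coordinate ball $\bar B(\pi\xi_0,2r)$, and a bound $R>0$ for
$|F_p|$ on the part of $G$ over it. Put $\delta=r/R$. We first construct a
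calibrated curve on $[-\delta,0]$ ending at a given $z\in B(\pi\xi_0,r)$.

Let $\epsilon=\delta/k$ and $z_0=z$. For $i<k$, choose
$\xi_i'=(z_i,u(z_i),p_i)\in\Lambda$, and put $v_i=F_p(\xi_i')$ and
$z_{i+1}=z_i-\epsilon v_i$. By \eqref{Super} and convexity, every covector $q$
satisfies
$$u(z_i)-u(z_{i+1})+o(\epsilon)\geq\epsilon\,p_i\cdot v_i
\geq\epsilon\bigl(q\cdot v_i-F(z_i,u(z_i),q)\bigr).$$
The polygonal curves with $\gamma_k(-i\epsilon)=z_i$ are $R$-Lipschitz. A
subsequence converges uniformly to a curve $\gamma$, with weak* convergence of the
derivatives. Hence, for every bounded measurable $q(\cdot)$,
$$u(\gamma(0))-u(\gamma(-\delta))\geq
\int_{-\delta}^0\bigl(q\cdot\dot\gamma-F(\gamma,u(\gamma),q)\bigr)\,ds.$$
Take a measurable selection $(\gamma(s),u(\gamma(s)),\bar p(s))\in\Lambda$. By
\eqref{Chain}, equality holds for $q=\bar p$. The first variation of the integral
at $\bar p$ therefore vanishes, that is, $\dot\gamma=F_p(\gamma,u(\gamma),\bar p)$
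almost everywhere. By Lemma \ref{Crit}, $\gamma$ is calibrated.

For $s<0$ the point $\gamma(s)$ is not in $\Cut$, hence not in $\Sigma$. If also
$z\notin\Sigma$, Lemma \ref{EL} shows that $j\circ\gamma$ is an integral curve in
$\Lambda$ ending at $j(z)$. We conclude by letting $j(z)\to\xi_0$ and applying
Ascoli's theorem.
\end{proof}

\begin{lem}\label{Finite}
Suppose that $\Sigma\subset\Cut$ and that $X$ is uniquely integrable. If
$z\notin\I$, the calibrated curves starting at $z$ have bounded durations and lie in
a common compact set.
\end{lem}

\begin{proof}
Such a curve avoids $\Sigma$, except perhaps at its final time. By Lemma \ref{EL},
any two of them agree where both are defined. So they are all restrictions of one
calibrated curve. Either its domain is compact, or it has the form $[0,b[$ and the
curve is not complete.
\end{proof}

\section{Local contractibility and homotopy type}\label{SecTop}

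Theorem \ref{Main} rests on the next lemma, which is proved in
\S\ref{SecProof}. It is a global counterpart of the adapted homotopies of
\cite{CCF}.

\begin{lem}\label{Hom}
Under the hypotheses of Theorem \ref{Main}, there are a continuous map
$h:N\times[0,+\infty[\to N$ and an open subset $\Omega$ of $N\times[0,+\infty[$ such
that:
\begin{enumerate}[\rm(1)]
\item $h(z,0)=z$ for all $z$;
\item $h(\Omega)\subset\Sigma$ and $\Cut\times]0,+\infty[\subset\Omega$;
\item if $s>0$ and $h(z,s)\notin\Sigma$, a calibrated curve goes from $z$ to $h(z,s)$;
\item every $z\notin\I$ has a neighborhood $V$ with
$V\times[k,+\infty[\subset\Omega$ for some $k>0$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{Main}]
By (1) and (2), each map $h(\cdot,s)$ preserves $\Sigma$ and $\Cut$. It also
preserves $N\setminus\I$. Indeed, if $s>0$ and $h(z,s)\in\I$, then
$h(z,s)\notin\Sigma$. The curve given by (3), followed by a complete calibrated
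curve, then shows that $z\in\I$.

Let $S$ be $\Sigma$ or $\Cut$, and let $W$ be a neighborhood in $N$ of $z\in S$.
Choose $s>0$, and then a coordinate ball $V$ around $z$, so that
$h(V\times[0,s])\subset W$ and $V\times\{s\}\subset\Omega$. The inclusion
$S\cap V\to S\cap W$ is homotopic to $h(\cdot,s)$. The latter extends to a map from
the contractible set $V$ to $\Sigma\cap W$, so it is homotopic to a constant. Thus
$S$ is locally contractible.

By (4) and a partition of unity, there is a continuous
$\alpha:N\setminus\I\to]0,+\infty[$ whose graph lies in $\Omega$. The homotopy
$(z,\sigma)\mapsto h(z,\sigma\alpha(z))$, $\sigma\in[0,1]$, starts at the identity,
preserves the three sets in \eqref{Incl}, and ends with a map into $\Sigma$. That map
provides a homotopy inverse for each inclusion.
\end{proof}

\section{Proof of Lemma \ref{Hom}}\label{SecProof}

We may assume $N$ connected. We fix a complete Riemannian metric on $N$, with
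distance $d$. We write $z\xrightarrow{a}z'$ if a calibrated curve of duration $a>0$
goes from $z$ to $z'$, or if $a=0$ and $z=z'$.

\subsection{Flows on the graph}

\begin{lem}\label{Flow}
Let $V$ be an open coordinate ball on which $u$ is Lipschitz and $u-K|z|^2/2$ is
concave. Let $\chi\geq0$ be smooth, with compact support in $V$. There is a
continuous flow $(\theta_s)_{s\in\R}$ on $G$, fixing every point where
$\chi\circ\pi=0$, with the following property. If $s\geq0$ and
$\theta_s\xi\in\Lambda$, then $\xi\in\Lambda$ and
\begin{equation}\label{Dur}
\pi\xi\xrightarrow{a}\pi\theta_s\xi,\qquad\text{where }
a=\int_0^s\chi(\pi\theta_\sigma\xi)\,d\sigma.
\end{equation}
\end{lem}

\begin{proof}
Put $G_V=G\cap\pi^{-1}(V)$, and consider the linear map
$$m(z,w,p)=(K+1)z-p.$$
On $G_V$ we have $(p-p')\cdot(z-z')\leq K|z-z'|^2$, so
$(m\xi-m\xi')\cdot(z-z')\geq|z-z'|^2$. This gives
$$|z-z'|\leq|m\xi-m\xi'|,\qquad|p-p'|\leq(K+2)|m\xi-m\xi'|.$$
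Since $u$ is Lipschitz, $m$ is a bi-Lipschitz map from $G_V$ onto a set
$W\subset\R^n$. We call $\mu:W\to G_V$ its inverse.

The set $W$ is open. Indeed, $y\in W$ exactly when the strictly concave function
$u(z)-(K+1)|z|^2/2+y\cdot z$ has a local maximum in $V$, and this persists under
small changes of $y$.

On $W$, define the vector field
$$Y(y)=\chi(\pi\mu(y))\;m\bigl(X(\mu(y))\bigr).$$
It has compact support. As $\mu$ is Lipschitz and $\omega$ is concave, $Y$ admits a
multiple of $\omega$ as a modulus of continuity. By the theorems of Peano and Osgood,
it generates a continuous flow on $W$. We carry this flow to $G_V$ by $\mu$, and
extend it to $G$ by the identity. This defines $\theta$.

The remaining claim is trivial if $\chi(\pi\xi)=0$. Otherwise $\chi\circ\pi>0$ on the
whole orbit of $\xi$. Suppose $\theta_{\sigma_0}\xi\in\Lambda$, and let
$\eta:[-\delta,0]\to\Lambda$ be the curve of Proposition \ref{Back} ending at this
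point. For $\sigma\leq\sigma_0$ close to $\sigma_0$, solve $b'=\chi(\pi\eta(b))$ with
$b(\sigma_0)=0$. Since $m$ is linear and $\eta$ lies in $G$, the curve
$m\eta(b(\sigma))$ is an integral curve of $Y$. By uniqueness,
$$\theta_\sigma\xi=\eta(b(\sigma))\in\Lambda
\quad\text{for $\sigma\leq\sigma_0$ close to $\sigma_0$.}$$
As $\Lambda$ is closed, $\theta_s\xi\in\Lambda$ forces $\theta_\sigma\xi\in\Lambda$ for
all $\sigma\leq s$. The same formula shows that this part of the orbit has the
continuous left derivative $(\chi\circ\pi)X$, so it is $C^1$. Reparametrized by the
integral of $\chi\circ\pi$, it is an integral curve of $X$ in $\Lambda$. Now
\eqref{Dur} follows from Lemma \ref{Crit}.
\end{proof}

\begin{lem}\label{Glob}
There is a continuous family of maps $\Theta_s:G\to G$, $s\geq0$, with
$\Theta_0=\mathrm{id}$ and $\Theta_{k+s}=\Theta_s\circ\Theta_k$ for integers $k\geq0$,
such that:
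\begin{enumerate}[\rm(a)]
\item if $s>0$ and $\Theta_s\xi\in\Lambda$, then $\xi\in\Lambda$ and
$\pi\xi\xrightarrow{a}\pi\Theta_s\xi$ for some $a>0$;
\item if $z\notin\I$, then $\Theta_k(G_z)\cap\Lambda=\emptyset$ for some integer $k>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a locally finite family $(V_i,\chi_i)_{i\geq1}$ as in Lemma \ref{Flow}, such
that the sets $\{\chi_i>0\}$ cover $N$. Call $\theta^i$ the corresponding flows. For
$s\in[0,1]$, put
$$\Theta_s=\theta^1_s\circ\theta^2_s\circ\theta^3_s\circ\cdots.$$
The flows of large index act first, and near a given point all but finitely many of
them are the identity. So this is locally a finite composition, continuous in
$(\xi,s)$. We extend it by $\Theta_{k+s}=\Theta_s\circ(\Theta_1)^k$.

For $s\in[0,1]$, one goes from $\xi$ to $\Theta_s\xi$ along finitely many orbit
segments. Let $\rho(\xi,s)$ be the sum of the integrals \eqref{Dur} over these
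segments. The function $\rho$ is continuous. It is positive for $s>0$, as one sees
from the largest $i$ with $\chi_i(\pi\xi)>0$. Applying Lemma \ref{Flow} to the
segments in reverse order proves (a) for $s\leq1$, with $a=\rho(\xi,s)$. The general
case follows by iteration.

Let $z\notin\I$. Lemma \ref{Finite} gives a bound $\tau$ for the durations and a
compact set $Q\ni z$. Let $c>0$ be the minimum of $\rho(\cdot,1)$ on
$G\cap\pi^{-1}(Q)$. If $\xi\in G_z$ and $\Theta_k\xi\in\Lambda$, there is a calibrated
curve from $z$ through all the points $\pi\Theta_i\xi$, $i\leq k$, of duration
$\sum_{i<k}\rho(\Theta_i\xi,1)\geq kc$. Thus $k\leq\tau/c$, which proves (b).
\end{proof}

\subsection{Descending to the manifold}

The projection $G\to N$ has no continuous section in general. We use instead the
proximal maximization which produces singular arcs in \cite{AC}.

\begin{lem}\label{Sec}
There are a continuous function $\lambda_0:N\to]0,1]$ and a continuous map
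$(z,\lambda)\mapsto J(z,\lambda)\in G$, defined for $0<\lambda\leq\lambda_0(z)$, such
that $d(\pi J(z,\lambda),z)\leq\sqrt\lambda$.
\end{lem}

\begin{proof}
Put $\varphi=d(\cdot,z)^2/(2\lambda)$. Fix $z_0$, and a Lipschitz constant $\ell$ of
$u$ on $\bar B(z_0,2)$. If $d(z,z_0)<1$, every maximizer $y$ of $u-\varphi$ on
$\bar B(z,1)$ satisfies $d(y,z)\leq2\ell\lambda$.

On a fixed small coordinate ball around $z_0$, the functions $d(\cdot,z)^2$ with $z$
near $z_0$ are smooth and uniformly convex. For $z$ near $z_0$ and $\lambda$ small,
all maximizers lie in this ball, $u-\varphi$ is strictly concave there, and
$2\ell\lambda\leq\sqrt\lambda$. The maximizer $y$ is then unique, hence continuous in
$(z,\lambda)$, and $J(z,\lambda)=(y,u(y),d_y\varphi)$ lies in $G$. A partition of
unity provides $\lambda_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Hom}]
Since $\pi|G$ is proper, the set
$$Z=\{(z,s)\in N\times[0,+\infty[\ \mid\Theta_s(G_z)\cap\Lambda\neq\emptyset\}$$
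is closed. It contains $N\times\{0\}$. Let $\Omega$ be its complement, and let $r(z,s)$
be the distance to $Z$ in the product metric. If $(z,s)\in Z$ and $s>0$, then
$z\notin\Cut$ by Lemma \ref{Glob}(a), so $G_z$ is a single point. Hence
$\pi\Theta_s(G_z)$ is a single point for every $(z,s)\in Z$. We can thus define
$$h(z,s)=\begin{cases}
\pi\Theta_s(G_z)&\text{on }Z,\\
\pi\Theta_sJ\bigl(z,\min\{\lambda_0(z),r(z,s)^2/4\}\bigr)&\text{on }\Omega.
\end{cases}$$
In both cases $h(z,s)=\pi\Theta_s\xi$ for some $\xi\in G$ with
\begin{equation}\label{Near}
d(\pi\xi,z)\leq r(z,s)/2.
\end{equation}
The map $h$ is continuous on $\Omega$. If $(z_k,s_k)\to(z,s)\in Z$, then by
\eqref{Near} the corresponding points $\xi_k$ stay in a compact set and cluster only
in $G_z$. So $h$ is continuous at $(z,s)$ as well.

Property (1) is clear, and we have seen that $\Cut\times]0,+\infty[\subset\Omega$. If
$(z,s)\in\Omega$, then \eqref{Near} gives $(\pi\xi,s)\notin Z$. Hence
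$\Theta_s\xi\notin\Lambda$, and $h(z,s)\in\Sigma$ by \eqref{OverSigma}. This proves
(2). If $s>0$ and $h(z,s)\notin\Sigma$, then $(z,s)\in Z$, and Lemma \ref{Glob}(a)
gives (3).

Finally, let $z\notin\I$. By Lemma \ref{Glob}(b), there are an integer $k>0$ and a
neighborhood $V$ of $z$ with $V\times\{k\}\subset\Omega$. By (a), every $\Theta_s$
preserves $G\setminus\Lambda$. Since $\Theta_{k+s}=\Theta_s\circ\Theta_k$, we obtain
(4).
\end{proof}

\section{Uniformly convex Hamiltonians}

The following regularity statement is of a classical type. We prove it in the
local form we need, by tripling the variables as in \cite{IL}.

\begin{lem}\label{SC}
If $F$ is locally $C^{1,1}$ and locally uniformly convex in $p$, every locally
Lipschitz viscosity solution of \eqref{HJ} is semiconcave.
\end{lem}

\begin{proof}
Work in a chart in which $u$ is $\ell$-Lipschitz on $\bar B(0,3)$. For $A>2\ell$,
$|z|<1$ and $|v|\leq1$, put $k(z)=A/(1-|z|^2)$ and
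$$\Phi_A(z,v)=u(z+v)+u(z-v)-2u(z)-k(z)|v|^2.$$
We have
\begin{equation}\label{Loc}
\Phi_A\leq2\ell|v|-k|v|^2\leq\ell^2(1-|z|^2)/A.
\end{equation}
So $M_A=\sup\Phi_A$ lies in $[0,\ell^2/A]$. If some $M_A$ vanishes, $u$ is
semiconcave near $0$. Suppose that none does. The bound $M_A\leq\ell^2/A$ then forces
$M_{2A}\leq\frac34M_A$ for arbitrarily large $A$. Fix such an $A$.

Let $u_\epsilon$ be mollifications of $u$. By Jensen's inequality,
$F(y,u(y),d_yu_\epsilon)\leq o(1)$ uniformly on $\bar B(0,2)$. Replace $u(z\pm v)$ by
$u_\epsilon(z\pm v)$ in $\Phi_A$. By \eqref{Loc}, for small $\epsilon$ the new function
attains its maximum in a fixed compact subset of $\{|z|<1,|v|<1\}$. At a maximum
point we differentiate in $v$, and use the supersolution inequality in $z$. Letting
$\epsilon\to0$ along a subsequence, we find a maximizer $(z,v)$ of $\Phi_A$ and
covectors $p_+,p_-,p_0$ of norm at most $\ell$ with
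\begin{gather*}
p_+-p_-=2kv,\qquad 2p_0=p_++p_--|v|^2dk,\\
F(z\pm v,u(z\pm v),p_\pm)\leq0\leq F(z,u(z),p_0).
\end{gather*}
Here $v\neq0$, since $M_A>0$. Also $M_{2A}\geq M_A-k|v|^2$, so $M_A\leq4k|v|^2$. Let
$(z,\bar w,\bar p)$ be the midpoint of the two points $(z\pm v,u(z\pm v),p_\pm)$. Then
$$0\leq\bar w-u(z)=\tfrac12(M_A+k|v|^2)\leq\tfrac52k|v|^2.$$

All these points lie in a compact convex set independent of $A$. On it, our
hypotheses and Young's inequality show that $F-c|p|^2+C(|z|^2+w^2)$ is convex for some
$c,C>0$. With constants independent of $A$, we deduce
\begin{align*}
ck^2|v|^2-C_1|v|^2\leq-F(z,\bar w,\bar p)
&\leq C_2\bigl(|\bar w-u(z)|+|\bar p-p_0|\bigr)\\
&\leq C_3(k+|dk|)|v|^2.
\end{align*}
Since $k\geq A$ and $|dk|\leq2k^2/A$, this is impossible for large $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Unif}]
In the evolutionary case, $e^F-1$ has the same viscosity solutions as $F$. It is
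locally uniformly convex in $(p_t,p_x)$, because its second derivative in a direction
$(a,q)$ is locally at least $c(|q|^2+(a+H_p\cdot q)^2)$. So Lemma \ref{SC} shows in
both cases that $u$ is semiconcave. Lemma \ref{Strict} gives $\Sigma\subset\Cut$, and
Theorem \ref{Main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ton}]
We use two results of Fathi, recalled in \cite[\S2]{CCF}. A continuous viscosity
solution on $]0,T[\times M$ is locally Lipschitz, and every $(t,x)$ is the endpoint of
a curve which is calibrated on $]0,t]$. By Theorem \ref{Unif}, it only remains to
check that $\I(U)=\I_T(U)$.

For $F=p_t+H$, the curves of Definition \ref{Def} are the graphs of the usual
calibrated curves, parametrized by time. Energy is conserved along them, so their
speed is bounded. As $M$ is complete, they stay in a compact subset of $M$ during any
finite time. Such a curve is therefore complete exactly when its time coordinate tends
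to $T$. Concatenating with a curve calibrated on $]0,t]$ gives $\I(U)=\I_T(U)$.
\end{proof}

\section{Application to sub-Riemannian manifolds}

On an ideal manifold, closed balls are compact and minimizing geodesics exist.
Moreover, $d$ is semiconcave on the complement of the diagonal in $M\times M$, see
\cite{CR} and \cite[Theorem 5.9]{FR}. Put
$H(x,p)=\frac12\lVert p|_{\mathcal D_x}\rVert^2$. This function is smooth and convex
in $p$.

\begin{proof}[Proof of Theorem \ref{SR}]
Take $N=M\setminus C$, $u=d_C$ and $F=H-\frac12$. Locally, $u$ is the infimum of the
functions $d(c,\cdot)$ over a compact subset of $C$, so it is semiconcave. Let $u$ be
differentiable at $x$. Then $\lVert d_xu|_{\mathcal D_x}\rVert\leq1$, since $u$ is
$1$-Lipschitz for $d$. Along a unit speed shortest path from $C$ to $x$, $u$ grows at
rate $1$, and the difference quotients of the path at $x$ accumulate in the unit ball
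of $\mathcal D_x$. Hence this norm equals $1$, and $u$ is a viscosity solution.

The Lagrangian is $\frac12(\lVert v\rVert^2+1)$ on $\mathcal D$, and $+\infty$
elsewhere. The calibrated curves are therefore the unit speed horizontal curves along
which $u$ grows at rate $1$. Those defined on $[0,b[$ with $b<+\infty$ are relatively
compact in $N$, so $\I=\mathcal A^*(C)$. If a calibrated curve goes from $x$ to $y$, the
function $u(y)-d(\cdot,y)$ is semiconvex near $x$ and touches $u$ from below at $x$.
Thus $u$ is differentiable at $x$. This shows $\Sigma\subset\Cut$, and Theorem
\ref{Main} applies.

We must still identify $\Sigma$ with $\Sigma^*(d_C)$. A shortest path from $C$ to $x$,
with its initial point removed, is calibrated. If $x\notin\Sigma$, Lemma \ref{EL} shows
that it is the projection of the integral curve of $X$ ending at $j(x)$, so it is
unique. If $x\in\Sigma$, then $\Lambda_x$ has at least two points, and Proposition
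\ref{Back} gives two integral curves $\eta_1,\eta_2$ in $\Lambda$ ending at them. For
$s<0$ we have $\eta_i(s)=j(\pi\eta_i(s))$, so the curves $\pi\eta_i$ have distinct germs
at $0$. Preceded by shortest paths from $C$, they yield two shortest paths to $x$.

For $\mathcal{NU}$, let $N$ be the complement of the diagonal in $M\times M$. Take
$u=d$ and $F=H(x,p)+H(y,q)-1$. The first part, applied to points, shows that $u$ is a
semiconcave solution. The calibrated curves are the pairs of unit speed horizontal
curves whose mutual distance grows at rate $2$. If one goes from $(x,y)$ to $(x',y')$,
its two components prolong any minimizing geodesic from $x$ to $y$ into one from $x'$
to $y'$. It follows that $\I=\mathcal{AU}\cap N$. Moreover, the function
$$(a,b)\mapsto d(x',y')-d(a,x')-d(b,y')$$
is semiconvex near $(x,y)$ and touches $u$ from below there. So $\Sigma\subset\Cut$.

Running a minimizing geodesic outward from its midpoint identifies it with a
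calibrated curve issued from the diagonal. The argument used above for $d_C$ then gives
$\Sigma=\mathcal{NU}$, and Theorem \ref{Main} concludes.
\end{proof}

\section{Necessity of the Osgood condition}

We build a solution whose shock dies and reappears infinitely often.

\begin{proof}[Proof of Theorem \ref{Sharp}]
Let $f$ be the odd function equal to $r+\omega(r)$ for $r\geq0$, and put
$\phi(r)=\int_0^rf$. The Hamiltonian
$$H(x,p)=\phi(p)-\phi(x)$$
has the required regularity and convexity. Note that $1/f$ is integrable at $0$, but
not at $+\infty$.

For $x\in[0,1]$ and $E\geq0$, define $P(x,E)\geq0$ by $\phi(P)=\phi(x)+E$, and put
$a(E)=P(0,E)$. Then $P\geq\max(x,a(E))$. For $x>0$ we have
$\partial_xP=f(x)/f(P)\in[0,1]$ and $\partial_EP=1/f(P)$. Set
$$S(x,E)=\int_0^xP(y,E)\,dy,\qquad T(x,E)=\int_0^x\frac{dy}{f(P(y,E))}.$$
The last integrand is dominated by $1/f(y)$. So $T$ is continuous and $S$ is $C^1$, up
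to $E=0$, with $\partial_ES=T$. The function
$$\kappa(E)=2\bigl(T(1,0)-T(1,E)\bigr)+\int_0^E\frac{dE'}{f(a(E'))^2}$$
is a sum of two increasing functions, the second of which equals $\int_0^{a(E)}dr/f(r)$.
Hence $\kappa$ is a homeomorphism of $[0,+\infty[$.

Let $A=]-1,0[\setminus\{-2^{-k}\mid k\geq1\}$ and
$e(t)=\kappa^{-1}(\dist(t,\R\setminus A))$. The function $e$ is bounded, and is positive
exactly on $A$. Since $\kappa\circ e$ is $1$-Lipschitz, we have, for all $x\in[0,1]$,
\begin{align}
|T(x,e(t))-T(x,e(t'))|&\leq|T(1,e(t))-T(1,e(t'))|\leq\tfrac12|t-t'|,\label{E1}\\
|e(t)-e(t')|&\leq f\bigl(a(\max\{e(t),e(t')\})\bigr)^2\,|t-t'|.\label{E2}
\end{align}
By \eqref{E1}, the equation $\tau=t+T(x,e(\tau))$ has a unique solution $\tau(t,x)$. From
now on $E=e(\tau(t,x))$ and $P=P(x,E)$ are regarded as functions of $(t,x)$; both are
bounded. Again by \eqref{E1},
$$|\tau(t,x)-\tau(t',x')|\leq2|t-t'|+2|T(x,E(t,x))-T(x',E(t,x))|.$$
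So $\tau$ is continuous on $\R\times[0,1]$. It is locally Lipschitz for $x>0$, with
$|\nabla\tau|\leq2+2/f(P)$. By \eqref{E2} and $a(E)\leq P$, we get
$|\nabla E|\leq Cf(P)$. Therefore $E$ and $P$ are Lipschitz on $\R\times[0,1]$.

Define, for $x\in[0,1[$,
$$U_0(t,x)=-\int_0^\tau e(s)\,ds+(\tau-t)E-S(x,E).$$
Since $\tau-t=\partial_ES$, the chain rule gives $dU_0=-E\,dt-P\,dx$ for $x>0$. Thus $U_0$
is $C^{1,1}$ up to $x=0$ and solves the equation. At $x=0$ we have $\tau=t$, and
$$U_0(t,0)=-\int_0^te(s)\,ds,\qquad\partial_xU_0(t,0^+)=-a(e(t))\leq0.$$
Extend $U_0$ to $N$ as an even function of $x$. The jump of $\partial_xU_0$ across $x=0$ is
non-positive. So $U_0$ is a semiconcave solution, and $\Sigma(U_0)=A\times\{0\}$.

Choose $E_1>\max e$, and consider the $C^{1,1}$ solution
$$U_1(t,x)=-E_1t+\int_0^xP(|y|,E_1)\,dy.$$
The function $U=\min(U_0,U_1)$ is semiconcave and satisfies the equation wherever it is
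differentiable. It is thus a viscosity solution, and $\Sigma(U)\subset\Cut(U)$ by Lemma
\ref{Strict}.

At the origin $U_0=U_1$ and $dU_0=0\neq dU_1$, so the origin is in $\Sigma(U)$. For $t<0$
we have $U_0(t,0)<U_1(t,0)$, so $U=U_0$ near $(t,0)$. Each interval of $A\times\{0\}$ is
therefore open and closed in $\Sigma(U)$. These intervals accumulate at the origin, where
$\Sigma(U)$ fails to be locally connected.

Suppose that a calibrated curve $(t,x(t))$ starts at $(-2^{-k},0)$. Near this point, whenever
$x\neq0$, the velocity $\dot x=f(\partial_xU_0)$ has the sign opposite to $x$. So the curve
initially remains on $x=0$, and passes through points of $\Sigma(U)\subset\Cut(U)$. This is
impossible. Hence $]-1,0[\times\{0\}\subset\Cut(U)\subset N\setminus\I(U)$, and neither
inclusion of $\Sigma(U)$ is injective on path components.
\end{proof}

\section{More results for strictly convex Hamiltonians}

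Minty charts need not exist under the hypotheses of Theorem \ref{Coh}. We replace $h$ by a
set-valued homotopy, which acts on cohomology through a transfer in the spirit of Dold
\cite{Do}. Below, $\check H^*$ is \v Cech cohomology mod $2$, and $\check H^*_c$ is its version
with compact supports. See \cite{Br} for the Vietoris-Begle theorem, Poincar\'e duality, and the
tautness of arbitrary subsets of a metrizable space.

\begin{proof}[Proof of Theorem \ref{Coh}]
If a Hamiltonian is locally Lipschitz and strictly convex in $p$, its locally Lipschitz viscosity
solutions are locally semiconcave with a general modulus \cite[\S5.3]{CS}. We apply this to $F$,
or to $e^F-1$ in the evolutionary case. So \S\ref{SecBack} applies, and $\Sigma\subset\Cut$.

We may assume $N$ connected, of dimension $n$. Fix complete metrics on $N$ and $J^1N$. Choose a
smooth $\beta>0$ such that $\beta X$ and its projection to $N$ have norm at most $1$. Then
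$\beta X$ generates a continuous flow $\psi_s$ on $J^1N$. By Proposition \ref{Back} and unique
integrability, $\psi_{-s}(\Lambda)\subset\Lambda$ for $s\geq0$. Define
$$\Psi:G\times\R\to N\times\R,\qquad\Psi(\xi,s)=(\pi\psi_{-s}\xi,s).$$
Since $d(\pi\psi_{-s}\xi,\pi\xi)\leq|s|$, the map $\Psi$ is proper, and is properly homotopic to
$\pi\times\mathrm{id}$. For $s\geq0$, put
$$h(z,s)=\{\pi\xi\mid\xi\in G,\ \Psi(\xi,s)=(z,s)\}\subset\bar B(z,s).$$
Let $\Omega$ be the complement of the closed set $Z=\Psi(\Lambda\times[0,+\infty[)$ in
$N\times[0,+\infty[$.

The four properties of Lemma \ref{Hom} hold for every point of $h(z,s)$. Indeed, if
$\xi\in\Lambda$ and $\Psi(\xi,s)=(z,s)$ with $s>0$, the orbit from $\psi_{-s}\xi$ to $\xi$ lies in
$\Lambda$. After reparametrization it projects to a calibrated curve from $z$ to $\pi\xi$, whose
duration is the integral of $\beta$ along the orbit. With \eqref{OverSigma}, this gives (2) and
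(3). With Lemma \ref{Finite}, it shows that $(z,k)\in\Omega$ for $z\notin\I$ and $k$ large.
Property (4) follows, because $(z,s)\in Z$ implies $\{z\}\times[0,s]\subset Z$. As in
\S\ref{SecTop}, $h$ preserves the three sets in \eqref{Incl}.

We now define the transfer. The fibers of $\pi|G$ are non-empty, compact and convex. By the
Vietoris-Begle theorem, $\Psi^*=(\pi\times\mathrm{id})^*$ is an isomorphism on $\check H^*_c$. We
use it to carry the integration map $\int:\check H^{n+1}_c(N\times\R)\to\mathbb Z/2$ to
$G\times\R$. Let $B\subset N\times\R$ be open and $a\in\check H^i(\Psi^{-1}B)$. By Poincar\'e
duality, there is a unique $\operatorname{tr}(a)\in\check H^i(B)$ with
$$\int\operatorname{tr}(a)\smile b=\int a\smile\Psi^*b
\quad\text{for all }b\in\check H_c^{n+1-i}(B).$$
The map $\operatorname{tr}$ commutes with restriction to smaller open sets, and
$\operatorname{tr}\circ\Psi^*=\mathrm{id}$. Since $\Psi$ is closed, the preimages of the open
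neighborhoods of an arbitrary set $B$ are cofinal among the neighborhoods of $\Psi^{-1}B$. By
tautness, $\operatorname{tr}$ extends to all subsets $B$, with the same two properties.

Put $q(\xi,s)=\pi\xi$. Whenever $B\subset N\times[0,+\infty[$ and $h(B)\subset S$, set
$$h^*=\operatorname{tr}\circ\,q^*:\check H^*(S)\to\check H^*(B).$$
This is natural in $B$ and $S$. For $B\subset S\times\{0\}$ it is the restriction map.

Let $S$ be one of the sets in \eqref{Incl}, and let $\alpha$ be as in \S\ref{SecTop}. Taking for
$B$ the graph of $\alpha|S$, we get a map $r_S:\check H^*(\Sigma)\to\check H^*(S)$. The sections
$z\mapsto(z,0)$ and $z\mapsto(z,\alpha(z))$ of $S\times[0,+\infty[$ are homotopic. Hence
$r_S\circ\iota^*=\mathrm{id}$, where $\iota:\Sigma\to S$ is the inclusion. In particular
$r_\Sigma=\mathrm{id}$, and naturality gives $\iota^*\circ r_S=r_\Sigma=\mathrm{id}$. So the
inclusions \eqref{Incl} induce isomorphisms.

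Finally, let $S$ be $\Sigma$ or $\Cut$, and choose $W,V,s$ around $z\in S$ as in \S\ref{SecTop}.
The same argument shows that the restriction $\check H^*(S\cap W)\to\check H^*(S\cap V)$ factors
through $\check H^*(V\times\{s\})$, the cohomology of a point. This is cohomological local
connectedness. In degree $0$, it says that the quasi-components of the open subsets of $S$ are
open, so $S$ is locally connected.
\end{proof}

\end{document}
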